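\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Un}{\mathbb{I}}
\newcommand{\VProp}{\V\text{-}\mathsf{Prop}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wh}{\widehat}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\inj}[1]{#1\text{-}\mathrm{inj}}
\newcommand{\cell}[1]{#1\text{-}\mathrm{cell}}

\title[The Dwyer-Kan model structure on PROPs: a short proof]{A short construction of the Dwyer-Kan model structure on enriched coloured PROPs}
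\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Caviglia, coloured PROPs enriched in a suitable monoidal model category carry a combinatorial Dwyer-Kan model structure. We give a short proof under the original hypotheses. It does not use the Interval Cofibrancy Theorem, the model structure on enriched categories, or any description of free PROPs and their push-outs. Their place is taken by a zigzag of weak equivalences built from one span of presheaves.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A PROP records operations with several inputs and several outputs, such as those of a bialgebra. In a coloured PROP these inputs and outputs have sorts, called colours. Categories and coloured operads are special cases, and all three notions can be enriched in a monoidal model category $\V$. The natural weak equivalences between them, which go back to Dwyer and Kan \cite{DK80}, are the morphisms that are fully faithful and essentially surjective up to homotopy.

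Model structures with these weak equivalences were constructed for simplicial categories by Bergner \cite{Be07}, and for more general enrichments by Lurie \cite{Lu09}, Berger and Moerdijk \cite{BM13}, Stanculescu \cite{St12} and Muro \cite{Mu15}. For operads see \cite{CM13,Ro11,Ca14}. Hackney and Robertson \cite{HR17} treated simplicial PROPs. Caviglia \cite[Theorem 5.5]{Ca15} obtained the model structure on the category $\VProp$ of all small coloured $\V$-PROPs, under hypotheses that require neither a cofibrant unit nor properness. Later, Yau \cite{Ya16} covered further structures, including wheeled PROPs, over a restricted class of base categories.

The purpose of this paper is to give a simpler proof of Caviglia's theorem, stated below as Theorem \ref{thm:main}. The difficulty lies in one step. Some generating trivial cofibrations $A\to B$ add a colour that is homotopy equivalent to an old one, and one must show that each push-out $P\to R=P\sqcup_AB$ is a weak equivalence. In \cite{Ca15} the map $A\to B$ is factored through the restriction of $B$ to the old colour. The first factor is handled by Muro's version \cite[Theorems 7.13, 7.14]{Mu15} of the Interval Cofibrancy Theorem of \cite{BM13}, which rests on a long analysis of cell attachments. The second is handled by a theorem on push-outs along fully faithful morphisms of operads \cite[Theorem 7.1]{Ca15}, proved by computing colimits over categories of marked graphs.

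We do not need, and do not reprove, either of these results. We join $B$ by four weak equivalences to the PROP in which the new colour is an exact copy of the old one. This zigzag is made from a span of presheaves whose two legs are homotopy equivalent, \emph{as objects of the arrow category}, to an identity arrow. That property is preserved by tensor products and by every enriched functor. The zigzag can therefore be carried along $B\to R$ without knowing anything about $R$. The 2-out-of-3 and retract axioms then finish the argument.

Several ingredients are borrowed. Comparing two endomorphism operads or PROPs through the endomorphisms of a map is a standard device in the homotopy invariance of algebraic structures; see Rezk \cite{Re96}, Berger and Moerdijk \cite{BM03} and Fresse \cite{Fr10}. Categories of arrows and of spans serve as path objects for enriched categories in To\"en \cite{To07} and Lurie \cite[A.3.4]{Lu09}. The generating sets and the formal verifications in \S\,\ref{sec:main} are adapted from \cite[\S\,4]{Mu15} and \cite[\S\,5]{Ca15}. The part that is new, to our knowledge, is the treatment of push-outs in \S\,\ref{sec:po}.

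\subsubsection*{Organization of the paper}
Section \ref{sec:props} collects the categorical constructions, and \S\,\ref{sec:fibres} the homotopy theory with fixed colours. The main theorem is stated and proved in \S\,\ref{sec:main}, with two points deferred: push-outs are treated in \S\,\ref{sec:po} and local presentability in \S\,\ref{sec:lp}.

\subsection{Notation and conventions}
Throughout, $(\V,\otimes,\Un)$ is a combinatorial closed symmetric monoidal model category, monoidal in the sense of \cite[Definition 4.2.6]{Ho99}. Its internal hom is $[-,-]$, and $I$ and $J$ are sets of generating cofibrations and trivial cofibrations. We fix a cofibrant replacement $K\to\Un$. The unit axiom says that $K\otimes V\to V$ is a weak equivalence for cofibrant $V$. The \emph{monoid axiom} \cite{SS00} asks that transfinite composites of push-outs of maps $j\otimes V$, with $j$ a trivial cofibration and $V$ arbitrary, be weak equivalences. We write $\Hom$ for sets of morphisms.

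\section{Coloured PROPs}\label{sec:props}

A \emph{PROP} $P$ with colours $C$ is a symmetric strict monoidal $\V$-category whose monoid of objects is the monoid of words in $C$. Its hom-objects $P(a,b)$ are its \emph{entries}. A morphism of PROPs is a strict symmetric monoidal $\V$-functor that takes colours to colours. Small PROPs form the category $\VProp$. Those with colours $C$, and the morphisms that are the identity on $C$, form the fibre $\VProp_C$.

\subsection{Change of colours and colimits}
The structure maps and axioms of a $C$-coloured PROP are multilinear in its entries. Thus $\VProp_C$ is the category of algebras in $\V$ for a coloured operad (see \cite{YJ15}; we need no description of this operad). In particular it is locally presentable, free objects exist, and limits and filtered colimits are computed entrywise.

A function $\varphi\colon C\to D$ induces $\varphi^*\colon\VProp_D\to\VProp_C$, where $(\varphi^*P)(a,b)=P(\varphi a,\varphi b)$. For an inclusion we write $P|_C$. The functor $\varphi^*$ preserves limits and filtered colimits, so it has a left adjoint $\varphi_!$. Hence $\VProp$ is cocomplete: take the colimit of the sets of colours, push the diagram forward to the fibre over that set, and take its colimit there.

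Let $\mathbf 0$ be the initial PROP and $\mathbf 1$ the initial PROP with one colour. Let $F_{m,n}(V)$ be the PROP with colours $\{1,\dots,m+n\}$ freely generated by $V\in\V$ in the entry with inputs $1,\dots,m$ and outputs $m+1,\dots,m+n$. If $P$ has colours $C$, then
\begin{equation}\label{eq:free}
\Hom(\mathbf 1,P)=C,\qquad \Hom(F_{m,n}(V),P)=\coprod_{a\in C^m,\ b\in C^n}\Hom(V,P(a,b)).
\end{equation}

\subsection{The PROP of presheaves}\label{sec:psh}
For a small $\V$-category $B$, let $\Psh(B)$ be the $\V$-category of $\V$-functors $B^{\mathrm{op}}\to\V$, with Yoneda embedding $Y_B$. We recall the basic properties of Day convolution.

\begin{thm}[\cite{Da70}, {\cite[\S\,5]{IK86}}]\label{thm:day}
If $B$ is a small symmetric monoidal $\V$-category, then $\Psh(B)$ has a symmetric monoidal structure for which $Y_B$ is strong symmetric monoidal. If $g\colon B\to R$ is a strong symmetric monoidal $\V$-functor between two such $\V$-categories, then the left Kan extension $g_!\colon\Psh(B)\to\Psh(R)$ is strong symmetric monoidal, and there is a monoidal $\V$-natural isomorphism $g_!Y_B\cong Y_Rg$.
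\end{thm}

A family $(X_c)_{c\in C}$ in a symmetric monoidal $\V$-category $\mathcal M$ has an \emph{endomorphism PROP}, with colours $C$ and entries $\mathcal M(X_{a_1}\otimes\dots\otimes X_{a_m},X_{b_1}\otimes\dots\otimes X_{b_n})$. For a small PROP $B$, let $\wh B$ be the large endomorphism PROP of the following family in $\Psh(B)$. The indices are the colours of $B$ together with all presheaves; a colour $c$ stands for $B(-,c)$, and a presheaf stands for itself. The Yoneda embedding identifies $B$ with a full sub-PROP of $\wh B$.

\emph{Every morphism $g\colon B\to R$ of small PROPs extends to a morphism $\wh g\colon\wh B\to\wh R$.} On colours, put $\wh gc=gc$ for a colour $c$ of $B$ and $\wh gz=g_!z$ for a presheaf $z$. On entries, apply $g_!$ and conjugate by the isomorphisms
\[
g_!(u_1\otimes\dots\otimes u_n)\cong\wh gu_1\otimes\dots\otimes\wh gu_n
\]
provided by Theorem \ref{thm:day}. The result restricts to $g$ because $g_!Y_B\cong Y_Rg$ is monoidal and $\V$-natural.

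\subsection{The PROP of arrows}
Let $Z$ be a PROP, possibly large. An \emph{arrow} $r\colon u\to v$ is a map $\Un\to Z(u,v)$. Arrows and strictly commutative squares form a $\V$-category, symmetric monoidal under the componentwise tensor product. Let $Z^\to$ be the endomorphism PROP of the family of arrows between colours. For words $r\colon u\to v$ and $r'\colon u'\to v'$ in such arrows, its entry is the pull-back
\begin{equation}\label{eq:arrow}
Z^\to(r,r')=Z(u,u')\times_{Z(u,v')}Z(v,v').
\end{equation}
Source, target and identity arrows give morphisms of PROPs
\[
s,t\colon Z^\to\longrightarrow Z,\qquad \delta\colon Z\longrightarrow Z^\to,\qquad s\delta=t\delta=\mathrm{id}.
\]
They are natural in $Z$, and $\delta$ is an isomorphism on entries.

\section{Homotopy theory with fixed colours}\label{sec:fibres}

A morphism of PROPs is a \emph{local} weak equivalence, fibration or trivial fibration if it is one on every entry.

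\subsection{Equivalent colours}
The localization $\gamma\colon\V\to\Ho(\V)$ is lax symmetric monoidal, and hence so is $\pi_0=\Ho(\V)(\Un,-)$. A PROP $X$ thus gives an $\Ho(\V)$-enriched PROP $\gamma X$, with underlying symmetric monoidal category $\pi_0X$. A morphism $h$ is a local weak equivalence exactly when $\gamma h$ is fully faithful.

Two colours are \emph{equivalent}, written $x\simeq y$, if they are isomorphic in $\pi_0X$. Every morphism of PROPs preserves this relation, and local weak equivalences reflect it.

\begin{lemma}\label{lem:test}
Let $h\colon X\to Y$ be a morphism of PROPs, and let $C$ be a set of colours of $X$ that meets every equivalence class. If $X(a,b)\to Y(ha,hb)$ is a weak equivalence for all words $a,b$ in $C$, then $h$ is a local weak equivalence.
\end{lemma}

\begin{proof}
Since $\pi_0X$ is monoidal, any two words $a',b'$ are isomorphic in $\pi_0X$ to words $a,b$ in $C$. Composing with these isomorphisms and their images under $h$ identifies $\gamma h_{a',b'}$ with $\gamma h_{a,b}$, which is invertible in $\Ho(\V)$.
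\end{proof}

\subsection{Adding one colour}\label{sec:ext}

\begin{defi}
The category $\V$ \emph{admits transfer for PROPs} if every $\VProp_C$ has the transferred model structure, whose weak equivalences and fibrations are the local ones.
\end{defi}

Assume this from now on. Let $P$ have colours $C$, and let $i\colon C\to C\sqcup\{*\}$ be the inclusion. An \emph{extension} of $P$ is a morphism $P\to X$ given by $i$ on colours. Extensions form the under-category
\[
\E(P)=i_!P\downarrow\VProp_{C\sqcup\{*\}}.
\]
It is a model category with functorial factorizations, and its weak equivalences and fibrations are again the local ones.

Given a morphism $P\to Z$, with $Z$ possibly large, and a colour $e$ of $Z$, put
\[
Z\at e=\varphi^*Z\in\E(P),
\]
where $\varphi$ extends the given map on $C$ by $\varphi(*)=e$. A map $X\to Z\at e$ in $\E(P)$ is a morphism $X\to Z$ under $P$ that takes $*$ to $e$. A morphism $h\colon Z\to Z'$ under $P$ induces $Z\at e\to Z'\at{he}$. For example, if $c\in C$ then $P\at c$ is $P$ with a second copy of the colour $c$.

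A morphism $f\colon A\to P$ induces an adjunction
\begin{equation}\label{eq:quillen}
P\sqcup_A-\ \colon\ \E(A)\rightleftarrows\E(P)\ \colon U.
\end{equation}
Here $UX$ is $X\at *$, formed with respect to $A\to P\to X$. The functor $U$ only reindexes entries, so \eqref{eq:quillen} is a Quillen adjunction. Note that $U$ takes $Z\at e$ formed under $P$ to $Z\at e$ formed under $A$.

\section{The Dwyer-Kan model structure}\label{sec:main}

\begin{defi}
A \emph{Dwyer-Kan equivalence} is a local weak equivalence $h\colon X\to Y$ such that every colour of $Y$ is equivalent to one in the image of $h$. We write $\mathcal W$ for the class of these morphisms.
\end{defi}

\begin{thm}[{\cite[Theorem 5.5]{Ca15}}]\label{thm:main}
Let $\V$ be a combinatorial symmetric monoidal model category. Assume that
\begin{enumerate}[(i)]
\item the monoid axiom holds in $\V$;
\item transfinite composites of weak equivalences of $\V$ are weak equivalences;
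\item $\V$ admits transfer for PROPs.
\end{enumerate}
Then $\VProp$ has a combinatorial model structure whose weak equivalences are the Dwyer-Kan equivalences and whose trivial fibrations are the local trivial fibrations that are surjective on colours.
\end{thm}

We first choose the generating sets. The proof follows in \S\,\ref{sec:proof}.

\subsection{The generating sets}

\begin{defi}\label{def:elem}
An \emph{elementary equivalence} is a Dwyer-Kan equivalence $A\to B$ such that $A$ has the single colour $0$ and $B$ is a cofibrant object of $\E(A)$. In particular $0\simeq *$ in $B$.
\end{defi}

The next lemma and its proof are Muro's \cite[\S\,4]{Mu15}, with PROPs in place of categories.

\begin{lemma}\label{lem:set}
There is a set $\mathcal G$ of PROPs with colours $\{0,*\}$, each satisfying $0\simeq *$, with the following property. Whenever $x\simeq y$ in a PROP $Y$, some $G\in\mathcal G$ has a morphism to $Y$ with $0\mapsto x$ and $*\mapsto y$.
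\end{lemma}

\begin{proof}
Since $\V$ is combinatorial, it has a fibrant replacement functor $T$ that preserves $\lambda$-filtered colimits for all large regular $\lambda$ \cite[Proposition 2.3]{Du01}. If $K'$ is a cylinder on $K$, then $\pi_0V$ is the coequalizer of $\Hom(K',TV)\rightrightarrows\Hom(K,TV)$. We can therefore choose $\lambda$ so that $\pi_0$ preserves $\lambda$-filtered colimits and $\VProp_{\{0,*\}}$ is locally $\lambda$-presentable. Let $\mathcal G$ represent the isomorphism classes of its $\lambda$-presentable objects in which $0\simeq *$.

Pull $Y$ back along $0\mapsto x$, $*\mapsto y$, and write the result as a $\lambda$-filtered colimit of $\lambda$-presentable objects. An isomorphism $0\cong *$ in $\pi_0$ consists of two morphisms satisfying two equations, so it exists at some stage of the colimit.
\end{proof}

For $G\in\mathcal G$, choose a cofibrant replacement $A_G\to G|_{\{0\}}$ in $\VProp_{\{0\}}$. This makes $G$ an object of $\E(A_G)$; choose a cofibrant replacement $B_G\to G$ there. The map $A_G\to B_G$ is a local weak equivalence by 2-out-of-3, and $0\simeq *$ in $B_G$. It is thus an elementary equivalence. Put
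\begin{align*}
\mathcal I&=\{F_{m,n}(i)\mid i\in I,\ m,n\geq0\}\cup\{\mathbf 0\to\mathbf 1\},\\
\mathcal J&=\{F_{m,n}(j)\mid j\in J,\ m,n\geq0\}\cup\{A_G\to B_G\mid G\in\mathcal G\}.
\end{align*}
By \eqref{eq:free}, $\inj{\mathcal I}$ consists of the local trivial fibrations that are surjective on colours. Likewise, the right lifting property against the maps $F_{m,n}(j)$ characterizes the local fibrations.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The category $\VProp$ is locally presentable (Proposition \ref{prop:lp}). By the recognition theorem \cite[Theorem 2.1.19]{Ho99}, the sets $\mathcal I$ and $\mathcal J$ generate a model structure with weak equivalences $\mathcal W$ once the following four statements are proved.

\smallskip
\emph{1) $\mathcal W$ is closed under retracts and has the 2-out-of-3 property.}
Both conditions defining $\mathcal W$ pass to retracts and composites. If $g,gf\in\mathcal W$, then $f\in\mathcal W$, since $g$ reflects equivalence of colours. If $f,gf\in\mathcal W$, then $g$ is a local weak equivalence by Lemma \ref{lem:test}, applied to the colours in the image of $f$. The image of $g$ contains that of $gf$, so $g\in\mathcal W$.

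\smallskip
\emph{2) $\inj{\mathcal I}\subseteq\mathcal W\cap\inj{\mathcal J}$.}
A morphism $h\colon X\to Y$ in $\inj{\mathcal I}$ is a local fibration and lies in $\mathcal W$. Given a square from $A_G\to B_G$ to $h$, choose a colour $x$ such that $hx$ is the image of $*$. Then $X\at x\to Y\at{hx}$ is a trivial fibration in $\E(A_G)$. As $B_G$ is cofibrant there, the square has a filler.

\smallskip
\emph{3) $\mathcal W\cap\inj{\mathcal J}\subseteq\inj{\mathcal I}$.}
A morphism $h\colon X\to Y$ in the first class is a local trivial fibration. Given a colour $y$ of $Y$, choose $x$ with $hx\simeq y$. Lemma \ref{lem:set} gives $G\to Y$ with $0\mapsto hx$ and $*\mapsto y$. Since $A_G$ is cofibrant in $\VProp_{\{0\}}$, the composite $A_G\to B_G\to G\to Y$ lifts to $X$ with $0\mapsto x$. This gives a square from $A_G\to B_G$ to $h$, and a filler takes $*$ to a preimage of $y$.

\smallskip
\emph{4) $\cell{\mathcal J}\subseteq\mathcal W$.}
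A push-out of $F_{m,n}(j)$ does not change the colours and lifts against local fibrations. It is therefore a trivial cofibration in its fibre, and lies in $\mathcal W$. A push-out of $A_G\to B_G$ lies in $\mathcal W$ by Theorem \ref{thm:po}. Finally, let $P_0\to P_\kappa$ be a transfinite composite of maps in $\mathcal W$. By formula \eqref{eq:filtered} below, it is a transfinite composite of weak equivalences on each entry. So it is a local weak equivalence, by (ii). Every colour at a limit stage comes from an earlier stage. By induction, every colour of $P_\kappa$ is therefore equivalent to one coming from $P_0$.
\qed

\section{Push-outs of elementary equivalences}\label{sec:po}

In this section we assume (i) and (iii). We begin by replacing an equivalence of colours by a span of actual arrows.

\begin{lemma}\label{lem:span}
Let $x\simeq y$ be colours of a small PROP $B$, and suppose that $B(a,x)$ and $B(a,y)$ are fibrant for every word $a$. Then there are a presheaf $z$ and arrows
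\[
x\xleftarrow{\ p\ }z\xrightarrow{\ q\ }y
\]
of $\wh B$ such that $p\simeq 1_x\simeq q$ as colours of $\wh B^\to$.
\end{lemma}

\begin{proof}
By the monoid axiom, the relative cell complexes built from the maps $j\otimes B(-,a)$, $j\in J$, are objectwise weak equivalences. Hence $\Psh(B)$ has the projective model structure, with objectwise weak equivalences and fibrations (\cite[Theorem 11.3.2]{Hi03}; \emph{cf.} \cite[\S\,6]{SS03}). Cotensors are objectwise, so the push-out product axiom of $\V$ passes to the action of $\V$ on $\Psh(B)$. In particular, $\wh B(z,-)$ preserves trivial fibrations when $z$ is cofibrant. As in \S\,\ref{sec:psh}, we also write $x$ and $y$ for the representable presheaves. They are fibrant by assumption.

\smallskip
\emph{Construction of the span.}
Let $u$ be $x$ or $y$. Represent an isomorphism $u\to y$ of $\pi_0B$ by a map $e\colon K\to B(u,y)$. Composition with $e$ gives $K\otimes B(-,u)\to B(-,y)$. We claim that its adjoint
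\[
B(-,u)\longrightarrow[K,B(-,y)]
\]
is a weak equivalence. Let $V\to B(a,u)$ be a cofibrant replacement. The composite $K\otimes V\to B(a,y)$ represents composition with an isomorphism in $\gamma B$, so it is a weak equivalence. By the unit axiom, $K\otimes-$ is a left Quillen equivalence. Hence the adjoint $V\to[K,B(a,y)]$ is a weak equivalence, which proves the claim.

The two cases of the claim show that $x$ and $y$ are isomorphic in $\Ho(\Psh(B))$. A cofibrant replacement $z_0$ of $x$ therefore has a weak equivalence to $y$ as well. Factor $z_0\to x\times y$ as a trivial cofibration followed by a fibration $(p,q)\colon z\to x\times y$. Then $z$ is cofibrant, and $p$ and $q$ are trivial fibrations.

\smallskip
\emph{The legs are equivalent to identities.}
Let $r\colon z\to v$ be $p$ or $q$, and consider the arrow $m=(r,1_v)\colon r\to1_v$ of $\wh B^\to$. By \eqref{eq:arrow}, the maps $\wh B^\to(1_v,m)$ and $\wh B^\to(r,m)$ are, respectively,
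\[
\wh B(v,z)\longrightarrow\wh B(v,v)
\qquad\text{and}\qquad
\wh B(z,z)\times_{\wh B(z,v)}\wh B(v,v)\longrightarrow\wh B(v,v).
\]
The first is the component of $r$ at $v$, by the Yoneda lemma. The second is a base change of $\wh B(z,r)$. Both are trivial fibrations, so they become bijections under $\pi_0$. The first bijection gives $n\colon1_v\to r$ in $\pi_0\wh B^\to$ with $mn=1$. Then $mnm=m$, and the second bijection gives $nm=1$.

Thus $p\simeq1_x$ and $q\simeq1_y$. Applying $\delta$ to $x\simeq y$ gives $1_x\simeq1_y$.
\end{proof}

\begin{thm}\label{thm:po}
Let $A\to B$ be an elementary equivalence, and let
\[
\xymatrix{A\ar[r]^f\ar[d]&P\ar[d]^h\\ B\ar[r]_g&R}
\]
be a push-out in $\VProp$. Then $h$ is a Dwyer-Kan equivalence.
\end{thm}

\begin{proof}
Let $C$ be the set of colours of $P$, and put $c=f(0)$. The colours of $R$ are $C\sqcup\{*\}$, and $c\simeq *$ because $0\simeq *$ in $B$. It remains to prove that $h\colon P\to R|_C$ is a local weak equivalence.

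The left adjoint in \eqref{eq:quillen} preserves trivial cofibrations, so we may replace $B$ by a fibrant replacement in $\E(A)$. Lemma \ref{lem:span} then gives $p\colon z\to0$ and $q\colon z\to *$ with $p\simeq1_0\simeq q$. Let $p'\colon z'\to c$ and $q'\colon z'\to *$ be their images under $\wh g$. The morphism $\wh g^\to$ preserves equivalence of colours, so $p'\simeq1_c\simeq q'$ in $\wh R^\to$.

Use $\delta$ to regard $\wh B^\to$ as a PROP under $A$, and $\wh R^\to$ as a PROP under $P$. Since $\wh B\at *=B$ and $\wh B\at0=B\at0$, and similarly for $R$, we obtain two zigzags
\begin{equation}\label{eq:rows}
\vcenter{\xymatrix@C=20pt@R=6pt{
B&\wh B^\to\at q\ar[l]_-t\ar[r]^-s&\wh B\at z&\wh B^\to\at p\ar[l]_-s\ar[r]^-t&B\at0&A\at0\ar[l]\\
R&\wh R^\to\at{q'}\ar[l]_-t\ar[r]^-s&\wh R\at{z'}&\wh R^\to\at{p'}\ar[l]_-s\ar[r]^-t&R\at c&P\at c.\ar[l]
}}
\end{equation}
The upper one lies in $\E(A)$ and the lower one in $\E(P)$. Call their terms $B_0,\dots,B_5$ and $R_0,\dots,R_5$, from left to right.

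Each map labelled $s$ or $t$ is an isomorphism on the entries that do not involve $*$, because $\delta$ is fully faithful and $s\delta=t\delta=\mathrm{id}$. In the domain of each such map, $*$ is equivalent to an old colour, namely $0$ or $c$. By Lemma \ref{lem:test}, all eight maps are weak equivalences. So is $B_5\to B_4$, since $A\to B$ is a local weak equivalence.

The morphisms $g$, $\wh g$, $\wh g^\to$ and $f$ induce maps $B_k\to UR_k$ that commute with the zigzags. Let $Q$ be a cofibrant replacement functor on $\E(A)$, and put $L=P\sqcup_AQ(-)$. By Ken Brown's lemma, $L$ preserves weak equivalences. The adjoints of the composites $QB_k\to B_k\to UR_k$ form a commutative diagram in $\E(P)$:
\[
\xymatrix@C=24pt{
LB_0\ar[d]&LB_1\ar[l]_\sim\ar[r]^\sim\ar[d]&LB_2\ar[d]&LB_3\ar[l]_\sim\ar[r]^\sim\ar[d]&LB_4\ar[d]&LB_5\ar[l]_\sim\ar[d]\\
R_0&R_1\ar[l]_\sim\ar[r]^\sim&R_2&R_3\ar[l]_\sim\ar[r]^\sim&R_4&R_5.\ar[l]
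}
\]
The leftmost vertical map is $P\sqcup_AQB\to P\sqcup_AB$. It is a weak equivalence because $B$ is cofibrant. Applying 2-out-of-3 to the first four squares shows that $LB_4\to R_4$ is a weak equivalence. By the last square, so is the composite
\[
LB_5\longrightarrow P\at c\longrightarrow R\at c.
\]
These are maps under $P$. Restricting them to the colours $C$ gives
\[
P\xrightarrow{\ \iota\ }(LB_5)|_C\xrightarrow{\ \rho\ }P\xrightarrow{\ h\ }R|_C,
\]
where $\rho\iota=\mathrm{id}$ and $h\rho$ is a local weak equivalence. Thus $h$ is a retract of $h\rho$, and is a local weak equivalence.
\end{proof}

\section{Filtered colimits and local presentability}\label{sec:lp}

Let $(P_k)$ be a filtered diagram in $\VProp$, and let $C$ be the colimit of its sets of colours. Its colimit $P$ has entries
\begin{equation}\label{eq:filtered}
P(a,b)=\varinjlim_{(k,a_k,b_k)}P_k(a_k,b_k).
\end{equation}
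The colimit runs over the filtered category of indices $k$ equipped with words $a_k,b_k$ of $P_k$ that map to $a,b$. Indeed, each structure map or axiom of a PROP involves finitely many words, and $\otimes$ preserves colimits in each variable. So the right-hand sides form a PROP, and a morphism out of it is a compatible family of morphisms out of the $P_k$. By cofinality, one may fix a lift of $(a,b)$ at one stage and take the colimit over its images at later stages.

\begin{prop}\label{prop:lp}
The category $\VProp$ is locally presentable.
\end{prop}

\begin{proof}
Let $\V$ be locally $\lambda$-presentable. Consider $\mathbf 1$ and the PROPs $F_{m,n}(V)$, where $V$ runs over representatives of the $\lambda$-presentable objects of $\V$. They are $\lambda$-presentable by \eqref{eq:free} and \eqref{eq:filtered}. By \eqref{eq:free}, the functors they represent are jointly faithful and jointly reflect isomorphisms: $\mathbf 1$ tests the colours, and the others then test the entries. They therefore form a strong generator. A cocomplete category with a strong generator of $\lambda$-presentable objects is locally $\lambda$-presentable \cite[Theorem 1.20]{AR94}.
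\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{rmk}
The same proof gives the variants in \cite[Theorem 5.7]{Ca15}, where transfer is assumed only for augmentation-free, or only for constant-free, PROPs. An augmentation-free PROP is specified by its entries with non-empty output; the other entries are initial, except that the empty word has endomorphism object $\Un$. Work in the category of such PROPs and use $F_{m,n}$ only for $n\geq1$. A fibrant $B$ still satisfies the hypothesis of Lemma \ref{lem:span}. In \eqref{eq:rows}, discard the entries with empty output; this operation is functorial and preserves local weak equivalences. Nothing else changes. The constant-free case follows by passing to opposite PROPs.
\end{rmk}

\end{document}
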